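\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newenvironment{proofclaim}{\noindent\emph{Proof.}}{\hfill$\blacklozenge$\medskip}

\title{Keeping the fourth color far apart in edge-colorings of subcubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Four colors suffice to properly color the edges of a graph with maximum degree at most $3$, and by a theorem of Payan the edges of the fourth color can be kept at pairwise distance at least $3$. Gastineau and Togni conjectured that distance $4$ can be achieved in every connected cubic graph other than the Petersen graph and the Tietze graph. We prove this conjecture. We show it for all subcubic multigraphs, and with the fourth color used on the smallest possible number of edges. The result is best possible: distance $5$ cannot be achieved in infinitely many $3$-connected cubic graphs.
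\end{abstract}

\section{Introduction}

Graphs in this paper are finite and loopless, and they may have parallel edges. A graph is \emph{subcubic} if its maximum degree is at most $3$. Every subcubic graph has a proper edge-coloring with four colors (see Vizing~\cite{Viz}), and it is natural to ask how little the fourth color is really needed. There are two ways to measure this. One is to count its edges, which leads to the \emph{resistance} $r(G)$, the least number of edges whose deletion makes $G$ $3$-edge-colorable. The other is to ask how far apart its edges can be placed.

The second measure is conveniently expressed in the language of Gastineau and Togni~\cite{GT}. Distances between edges are taken in the line graph. An \emph{$s$-packing} is a set of edges at pairwise distance greater than $s$, so that $1$-packings are matchings and $2$-packings are induced matchings. An \emph{$(s_1,\dots,s_k)$-packing edge-coloring} is a partition of the edge set whose $i$-th class is an $s_i$-packing. Exponents abbreviate repeated entries. The classical result on the fourth color is the following.

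\begin{theorem}[Payan~\cite{Pay}; Fouquet and Vanherpe~\cite{FV}]\label{thm:payan}
The edges of any subcubic graph can be partitioned into three matchings and a $2$-packing.
\end{theorem}

The Petersen graph has resistance $2$, and any two of its edges are at distance at most $3$. The same holds for the \emph{Tietze graph}, which arises from it by replacing one vertex with a triangle. So neither graph has a $(1,1,1,3)$-packing edge-coloring. Gastineau and Togni conjectured that there are no other obstructions. This is also the first conjecture stated by Hocquard, Lajou, and Lu\v{z}ar in~\cite{HLL}.

\begin{conjecture}[Gastineau and Togni~\cite{GT}]\label{conj:GT}
Apart from the Petersen graph and the Tietze graph, all connected cubic graphs have a $(1,1,1,3)$-packing edge-coloring.
\end{conjecture}

Gastineau and Togni showed that cubic graphs with a $2$-factor have a $(1,1,1,3,3)$-packing edge-coloring, and Hou, Wang, and Yang~\cite{HWY} verified the conjecture for claw-free cubic graphs. The companion problems with fewer matchings have seen more progress. Hocquard, Lajou, and Lu\v{z}ar~\cite{HLL} obtained $(1,2^8)$- and $(1,1,2^5)$-packing edge-colorings of all subcubic graphs. One color was then saved in the first result by Liu, Santana, and Short~\cite{LSS}, and in the second, for connected graphs on more than $70$ vertices, by Liu and Yu~\cite{LY}. Sparse graphs are treated in~\cite{KLX,LYZ}.

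We prove Conjecture~\ref{conj:GT} in a stronger form, in which both measures are optimized by a single coloring.

\begin{theorem}\label{thm:main}
Let $G$ be a connected subcubic graph other than the Petersen graph and the Tietze graph. Then $G$ admits a $(1,1,1,3)$-packing edge-coloring in which the $3$-packing has exactly $r(G)$ edges.
\end{theorem}

The $3$-packing cannot be replaced by a $4$-packing, even if finitely many exceptions are allowed.

\begin{proposition}\label{prop:sharp}
Infinitely many $3$-connected cubic graphs admit no $(1,1,1,4)$-packing edge-coloring.
\end{proposition}

Our starting point is the known structure of colorings with $r(G)$ uncolored edges~\cite{FV,Ste}. Each uncolored edge lies on an odd cycle around which it can be moved freely, and these cycles are disjoint. It remains to choose one edge on each cycle so that the chosen edges are far apart. Two nearby cycles allow a short Kempe change, and the new cycles that it creates must again avoid all the others. Together with parity, this restricts the cycles that have no obviously safe edge so strongly that Hall's theorem completes the choice.

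The paper is organized as follows. Section~\ref{sec:prel} contains the notation and the basic tools. In Section~\ref{sec:red} we prove Theorem~\ref{thm:main} for cubic graphs with essentially no cycles of length $2$ or $3$. In Section~\ref{sec:gen} we deduce the general case and prove Proposition~\ref{prop:sharp}. Open problems are collected in Section~\ref{sec:further}.

\section{Preliminaries}\label{sec:prel}

From now on, a \emph{coloring} is a proper coloring of some of the edges with three colors. The letters $\alpha,\beta,\gamma$ always denote these three colors in some order. The uncolored edges are \emph{holes}, and a coloring is \emph{optimal} if it has $r(G)$ holes. A vertex \emph{misses} the colors that do not appear on its edges.

Two edges are \emph{close} if a path of length at most $2$ joins an end of one to an end of the other, and \emph{far} otherwise. A coloring is \emph{good} if it is optimal and its holes are pairwise far. Theorem~\ref{thm:main} asserts that a good coloring exists.

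The next lemma is known~\cite{FV,Ste}. We include its short proof.

\begin{lemma}\label{lem:cycles}
In an optimal coloring of a cubic graph, the holes form a matching. Each hole lies on an odd cycle whose other edges are colored alternately with two colors, and all remaining edges at the vertices of this cycle have the third color. These cycles are pairwise vertex-disjoint.
\end{lemma}

\begin{proof}
The ends of a hole $uv$ miss no common color. If $u$ misses $\alpha$ and $v$ misses $\beta$, then the $(\alpha,\beta)$-alternating path starting at $v$ ends at $u$, since otherwise we could swap its colors and color $uv$.

Suppose that two holes $uv$ and $uv'$ meet. Then $u$ misses two colors, say $\alpha$ and $\gamma$, so $v$ and $v'$ miss only $\beta$. In particular $v\ne v'$. The $(\alpha,\beta)$-paths starting at $v$ and at $v'$ both end at $u$, which is impossible. Hence the holes form a matching, and each hole closes its alternating path into an odd cycle $C$.

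By recoloring only $C$, we can move the hole to any edge of $C$, and we can let a prescribed end of it miss either of the two colors of $C$. We call this a \emph{rotation}. The result is again optimal, so no other hole meets $C$.

Two of the cycles that use the same two colors are clearly disjoint. Suppose that $C$ meets a cycle $C'$ that uses a different pair. Move the hole of $C'$ along $C'$ until it first touches $C$. This leaves $C$ unchanged, so $C$ now meets another hole, a contradiction.
\end{proof}

We call these cycles \emph{hole cycles}. The \emph{type} of a hole cycle is the color that it does not use. Vertices on no hole cycle are \emph{outer}; they miss no color.

Let $u$ be a vertex of a hole cycle $C$ of type $\gamma$. The \emph{link} $P_\alpha(u)$ is the $(\gamma,\alpha)$-alternating path that starts with the $\gamma$-edge at $u$ and stops at the first further vertex lying on a hole cycle. We denote this vertex by $\pi_\alpha(u)$. The link $P_\beta(u)$ and its end $\pi_\beta(u)$ are defined likewise. Links are not affected by rotations.

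The vertex $\pi_\alpha(u)$ lies on a cycle of type $\gamma$ or $\alpha$. In the first case the link has odd length and $\pi_\alpha(\pi_\alpha(u))=u$. Since $C$ is odd, we obtain:
\begin{equation}\label{eq:parity}
\text{some vertex $u$ of $C$ satisfies $\pi_\alpha(u)\notin C$.}
\end{equation}

Suppose that $x=\pi_\alpha(u)$ lies on a hole cycle $C'\neq C$. Rotate $C$ so that $u$ misses $\alpha$, and rotate $C'$ so that $x$ misses the one of $\alpha,\gamma$ that is used on $C'$. Now $P_\alpha(u)$ is a maximal $(\gamma,\alpha)$-path, and we swap its colors. We call this operation \emph{switching} the link. The new coloring is optimal and retains all hole cycles other than $C$ and $C'$. Its hole cycle through $u$ uses the colors $\beta$ and $\gamma$.

Besides Hall's theorem~\cite{Hal}, we use one classical fact on small graphs; see, for instance, the census in~\cite{BGHM}. A cubic graph is \emph{cyclically $4$-edge-connected} if no set of at most three edges separates two cycles.

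\begin{theorem}[see~\cite{BGHM}]\label{thm:small}
Every cyclically $4$-edge-connected simple cubic graph on $12$, $14$, or $16$ vertices is $3$-edge-colorable.
\end{theorem}

\section{Proof of Theorem~\ref{thm:main} for reduced graphs}\label{sec:red}

An \emph{end triangle} is a subgraph formed by a triangle with one doubled edge. In a cubic graph it is attached to the rest by a bridge. A connected cubic graph is \emph{reduced} if each of its cycles of length $2$ or $3$ lies in an end triangle. In a reduced graph,
\begin{equation}\label{eq:red}
\text{no vertex of a cycle of length at least $5$ lies in a triangle.}
\end{equation}

\begin{theorem}\label{thm:reduced}
Every reduced graph other than the Petersen graph has a good coloring.
\end{theorem}

\subsection{Auxiliary results}

Fix an optimal coloring of a reduced graph. Let $u$ be a vertex of a hole cycle $C$ of type $\gamma$. We say that $u$ is \emph{$\alpha$-blocked} if $P_\alpha(u)$ has length at most $2$ and ends on a hole cycle other than $C$. The term \emph{$\beta$-blocked} is defined likewise. A vertex is \emph{blocked} if it is blocked in at least one color, and \emph{unblocked} otherwise. There are two kinds of blocked vertices.
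\begin{itemize}
\item The $\gamma$-edge at $u$ ends at a vertex $x$ of another hole cycle $C'$. Then $C'$ has type $\gamma$ and $u$ is blocked in both colors. We say that $u$ is \emph{direct to $C'$}, that $x$ is its \emph{partner}, and that $ux$ is a \emph{spoke}.
\item The $\gamma$-edge at $u$ ends at an outer vertex $w$ with a neighbor on another hole cycle. We call $w$ the \emph{hub} of $u$. If $u$ is $\alpha$-blocked, then $\pi_\alpha(u)$ lies on a cycle of type $\alpha$.
\end{itemize}
A vertex blocked in exactly one color is \emph{singly blocked}. It is of the second kind, and its hub has exactly two neighbors on hole cycles. A singly blocked vertex is \emph{usable} if it has an unblocked neighbor on its cycle. An edge of a hole cycle is \emph{free} if both its ends are unblocked. A hole cycle of length $3$ lies in an end triangle, and so it has a free edge.

Each vertex of a hole cycle is incident with only one edge that is not on the cycle. Consequently, edges $g$ and $g'$ of distinct hole cycles are close if and only if one of the following holds.
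\begin{itemize}
\item[(C1)] An end of $g$ and an end of $g'$ have the same hub.
\item[(C2)] One of $g,g'$ has a direct end whose partner is an end of the other edge, or is a neighbor of such an end on its cycle.
\end{itemize}

We next describe the effect of switching a short link. Let $u\in C$ be $\alpha$-blocked, and let $x=\pi_\alpha(u)\in C'$. Denote by $\Gamma_\beta(u)$ the hole cycle through $u$ after switching $P_\alpha(u)$. For a vertex $y\ne u$ of $C$, exactly one of the two paths from $y$ to $u$ along $C$ has odd length. The neighbor of $y$ on this path is the \emph{mate} of $y$ with respect to $u$. If $u$ is direct, we define mates on $C'$ in the same way, with respect to $x$.

\begin{lemma}\label{lem:trace}
The cycle $\Gamma_\beta(u)$ contains both edges of $C$ at $u$. Let $y\neq u$ be a vertex of $\Gamma_\beta(u)$ that lies on $C$, or on $C'$ if $u$ is direct. Then $\Gamma_\beta(u)$ contains the link $P_\beta(y)$ and the edge from $y$ to its mate, and $\pi_\beta(y)\ne u$. Moreover:
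\begin{itemize}
\item[$(a)$] if $u$ is not direct, then $\pi_\beta(y)\in C$;
\item[$(b)$] if $u$ is direct, then $\pi_\beta(y)\in C\cup C'$, and $\Gamma_\beta(u)$ and $\Gamma_\beta(x)$ are the two new hole cycles; in particular, they are disjoint.
\end{itemize}
\end{lemma}

\begin{proof}
Just before the swap, the hole of $C$ is an edge $uv$, where $u$ misses $\alpha$ and $v$ misses $\beta$. The mate of $v$ is $u$, and every vertex of $C$ other than $u$ and $v$ is joined to its mate by a $\beta$-edge. If $u$ is direct, the same holds on $C'$.

After the swap, $u$ misses $\gamma$. So $\Gamma_\beta(u)$ consists of $uv$ and a $(\beta,\gamma)$-path from $v$ to $u$. By Lemma~\ref{lem:cycles}, it avoids the new hole cycle through $x$ and all old hole cycles other than $C$ and $C'$. If $P_\alpha(u)=uwx$, then $wx$ now has color $\gamma$, so $\Gamma_\beta(u)$ avoids $w$ too.

Thus $\Gamma_\beta(u)$ meets the switched link only in $u$. It follows links $P_\beta(y)$ of the old coloring in full, and these end in $C\cup C'$ but not at $u$. If $u$ is not direct, then $C'$ has type $\alpha$, so none of these links ends on $C'$.
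\end{proof}

\begin{lemma}\label{lem:consec}
Let $C$ be a hole cycle of type $\gamma$.
\begin{itemize}
\item[$(a)$] Two consecutive blocked vertices of $C$ are either both singly blocked in the same color, or both direct to the same cycle $C'$. In the latter case their partners are not consecutive on $C'$.
\item[$(b)$] If $C$ has at least $j$ singly blocked vertices, where $j\in\{1,2\}$, then it has at least $j$ usable vertices.
\end{itemize}
\end{lemma}

\begin{proof}
$(a)$ Let $u$ and $v$ be the two vertices. Unless they are singly blocked in the same color, we may assume that $u$ is $\alpha$-blocked and $v$ is $\beta$-blocked. Since $v\in\Gamma_\beta(u)$ and $\pi_\beta(v)\notin C$, Lemma~\ref{lem:trace} shows that $u$ is direct to some $C'$ and that $\pi_\beta(v)\in C'$. As $C'$ has type $\gamma$, the vertex $v$ is direct as well. Its partner lies on $\Gamma_\beta(u)$. The two neighbors on $C'$ of the partner $x$ of $u$ lie on $\Gamma_\beta(x)$, so the partners are not consecutive.

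$(b)$ By~\eqref{eq:parity}, some $v\in C$ has $\pi_\beta(v)\notin C$. By Lemma~\ref{lem:trace}$(a)$, its neighbors on $C$ are not singly blocked in color $\alpha$. So the vertices of $C$ are not all singly blocked in $\alpha$, and by symmetry not all in $\beta$. By $(a)$, the ends of each maximal path of singly blocked vertices on $C$ are therefore usable.
\end{proof}

The following parity argument is the key to the proof.

\begin{lemma}\label{lem:transition}
Let $p$ be a vertex of a hole cycle $C$ of type $\gamma$. Suppose that both neighbors $z,z'$ of $p$ on $C$ are $\alpha$-blocked, and that they are not both direct to the same cycle. Then $q=\pi_\beta(p)$ lies on $C$, and $q$ is an end of an edge of $C$ neither of whose ends is $\beta$-blocked.
\end{lemma}

\begin{proof}
The vertex $p$ lies on both $\Gamma_\beta(z)$ and $\Gamma_\beta(z')$. By Lemma~\ref{lem:trace} and the assumption, $q\in C\setminus\{z,z'\}$. Since $\pi_\beta(q)=p$, the vertex $q$ is not $\beta$-blocked.

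Let $R$ be the path of even length from $p$ to $q$ along $C$, say with $z\in R$, and let $y$ be the neighbor of $q$ on $R$. The paths $R-p$ and $R+pz'$ have odd length. So $y$ is the mate of $q$ with respect to both $z$ and $z'$, and it lies on both $\Gamma_\beta(z)$ and $\Gamma_\beta(z')$.

Suppose that $y$ is $\beta$-blocked. As $y\ne z'$, Lemma~\ref{lem:trace} shows that $z'$ and $y$ are direct to the same cycle $C'$. Either $y=z$, or the same lemma shows that $z$ is direct to $C'$. Both contradict the assumption.
\end{proof}

A hole cycle is \emph{dependent} if it has no free edge and at most one singly blocked vertex. That vertex, if it exists, is its \emph{special} vertex. Dependent cycles have length at least $5$. By Lemma~\ref{lem:consec}$(a)$, both neighbors of a special vertex on its cycle are unblocked.

\begin{lemma}\label{lem:dependent}
A dependent cycle $C$ has two consecutive direct vertices, and all its blocked vertices other than the special one are direct to one and the same cycle $C'$.
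\end{lemma}

\begin{proof}
Since $C$ is odd and has no free edge, it has two consecutive blocked vertices. They are direct by Lemma~\ref{lem:consec}$(a)$.

Name the colors so that the special vertex, if there is one, is $\beta$-blocked. Then all blocked vertices of $C$ are $\beta$-blocked, and all but the special one are $\alpha$-blocked. Every edge of $C$ thus has a $\beta$-blocked end. By Lemma~\ref{lem:transition}, two $\alpha$-blocked vertices with a common neighbor on $C$ are direct to the same cycle. By Lemma~\ref{lem:consec}$(a)$, so are two consecutive $\alpha$-blocked vertices. Steps of these two kinds connect all the $\alpha$-blocked vertices of $C$.
\end{proof}

If the cycle $C'$ in Lemma~\ref{lem:dependent} is not dependent, we call $C$ a \emph{guest} of $C'$. If $C'$ is dependent, then all its direct vertices are direct to $C$, and we call $\{C,C'\}$ a \emph{couple}.

\subsection{Proof}

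\begin{proof}[Proof of Theorem~\ref{thm:reduced}]
Suppose that $G$ is a counterexample. Among its optimal colorings, choose one that maximizes the total length of the hole cycles. We will select one edge on each hole cycle so that the selected edges are pairwise far. Rotations then give a good coloring, which is a contradiction.

We first consider a cycle $C'$ that is not dependent. A free edge $ab$ of $C'$ is \emph{awkward} if $C'$ contains a path $xabx'$ and has a guest $C=ztuvp$ of length $5$ with special vertex $z$, such that $ux$ and $vx'$ are spokes. Note that $u$ and $v$ are then the only direct vertices of $C$. Since $C'$ is odd, one guest makes at most one edge awkward. The \emph{candidates} of $C'$ are its own usable vertices and the special vertices of the guests that make its edges awkward.

\begin{claim}\label{cl:host}
If $C'$ is not dependent and all its free edges are awkward, then it has at least two candidates.
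\end{claim}

\begin{proofclaim}
If $C'$ has no free edge, then it has two singly blocked vertices, and Lemma~\ref{lem:consec}$(b)$ applies. Each awkward edge provides its own candidate. So we may assume that $C'$ has exactly one free edge $ab$ and no usable vertex. By Lemma~\ref{lem:consec}$(b)$, every blocked vertex of $C'$ is then blocked in both colors. Let $C=ztuvp$ and $x,x'$ be as in the definition of an awkward edge, and let $\gamma$ be the type of $C$ and $C'$. The cycle $\Gamma_\beta(u)$ contains $t,u,v,x'$, the mate $b$ of $x'$, and the link $P_\beta(b)$.

Suppose that $|C'|=5$. The link $P_\beta(b)$ is not a single edge, because $b$ is unblocked and $C'$ has no chord by~\eqref{eq:red}. Hence $|\Gamma_\beta(u)|\geq 7$. Also $|\Gamma_\beta(x)|\ge5$ by~\eqref{eq:red}. Switching $ux$ increases the total length, a contradiction.

So $|C'|\ge7$, and $C'$ contains $y,m,x,a,b,x',m',y'$ in this order, where possibly $y=y'$. By Lemma~\ref{lem:consec}$(a)$, the vertices $m$ and $m'$ are unblocked. Since $ab$ is the only free edge, $y$ and $y'$ are blocked, and they are not direct to $C$. By Lemma~\ref{lem:transition}, each of $\pi_\beta(m)$ and $\pi_\beta(m')$ is an end of a free edge. Hence $\pi_\beta(b)\in\{m,m'\}$. As $m$ lies on $\Gamma_\beta(x)$, we have $\pi_\beta(b)=m'$. So $\Gamma_\beta(u)$ contains $m'$ and its mate $y'$. But $\pi_\beta(y')\notin C\cup C'$, contrary to Lemma~\ref{lem:trace}$(b)$.
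\end{proofclaim}

We now turn to couples.

\begin{claim}\label{cl:parity}
A couple $\{C,C'\}$ has either two special vertices or none.
\end{claim}

\begin{proofclaim}
Suppose that it has at most one, and name the colors so that this vertex, if it exists, is $\beta$-blocked. Every unblocked vertex $y$ of $C\cup C'$ has a direct neighbor on its cycle, so $\pi_\beta(y)\in C\cup C'$ by Lemma~\ref{lem:trace}$(b)$. Thus $\pi_\beta$ pairs up the unblocked vertices of $C\cup C'$. The spokes pair up the direct vertices. Since $|C|+|C'|$ is even, there is no special vertex.
\end{proofclaim}

\begin{claim}\label{cl:couple}
If a couple $\{C,C'\}$ has no special vertex, then some edge of $C$ is far from some edge of $C'$.
\end{claim}

\begin{proofclaim}
Suppose that every edge of $C$ is close to every edge of $C'$, and let $\gamma$ be the type of both cycles. Call the unblocked vertices of $C\cup C'$ \emph{gaps}. No two gaps are consecutive, and a \emph{run} is a maximal path of direct vertices on a cycle that has a gap. The two cycles have the same number of direct vertices.

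Consider an edge $g$ of $C$. By (C2), each direct end of $g$ makes four edges of $C'$ close to $g$. Each of the two vertices next to $g$ on $C$ accounts for two more if it is direct. So at most $12$ edges of $C'$ are close to $g$. Taking for $g$ an edge at a gap, we obtain the following, which also holds with $C$ and $C'$ exchanged:
\begin{equation}\label{eq:count}
\text{if $C$ has a gap, then $|C'|\le7$; if $C$ has a one-vertex run, then $|C'|=5$.}
\end{equation}

As in Claim~\ref{cl:parity}, the links $P_\beta$ pair up the gaps. Let $X$ be the simple cubic graph formed by $C$, $C'$, the spokes, and one edge in place of each of these links. We first show:
\begin{equation}\label{eq:X}
\text{if $12\le |V(X)|\le16$ and there are at most four gaps, then $X$ has a triangle.}
\end{equation}
Suppose that $X$ is triangle-free. One of the cycles has length at least $7$, so there are at least four spokes. Let a cut of at most three edges separate two cycles of $X$. Each of $C$ and $C'$ has an even number of edges in the cut, and the cut does not contain all the spokes. So exactly one of the two cycles, say $C$, crosses the cut, and it does so twice. The side avoiding $C'$ is a subpath of $C$ with at most one direct vertex, and it contains both ends of a link. These ends are at distance $2$ on $C$, which gives a triangle.

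Hence $X$ is cyclically $4$-edge-connected, and it is $3$-edge-colorable by Theorem~\ref{thm:small}. At most two of its edges stand for links, so we may name its colors so that these edges have colors in $\{\beta,\gamma\}$. Copy this coloring to $C$, $C'$, and the spokes in $G$, and swap the colors along each link whose edge in $X$ has color $\beta$. This removes two holes, a contradiction. So~\eqref{eq:X} holds.

\medskip\noindent\emph{Case 1: there is a gap.}
If both cycles have gaps, then both have length at most $7$ by~\eqref{eq:count}. Each then has at most two gaps, unless one is a $7$-cycle with three gaps. Such a cycle has a one-vertex run, so the other is a $5$-cycle with four direct vertices and one gap.

If only $C$ has gaps, then $C'$ consists of five or seven direct vertices. With five, $C$ has at most four runs, since one run has at least two vertices. With seven, $C$ has no one-vertex run, so it has at most three runs.

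In all cases there are at most four gaps and $|V(X)|\le16$. By~\eqref{eq:X}, either $|V(X)|=10$ or $X$ has a triangle. A triangle of $X$ consists of a one-vertex run and a link between its two neighboring gaps. In both situations, \eqref{eq:red} shows that some link between gaps is not a single edge of $G$.

Choose the names so that $C$ has a gap, and so that $C$ has a one-vertex run if $X$ has a triangle. Then $|C'|=5$. Let $u$ be an end of a run of $C$ with at least two vertices, and let $x$ be its partner. Let $F$ be the $2$-factor of $X$ formed by the spokes other than $ux$, the edges that stand for links, and the edges joining vertices to their mates with respect to $u$ and $x$. By Lemma~\ref{lem:trace}, two distinct components $F_u$ and $F_x$ of $F$ correspond to $\Gamma_\beta(u)$ and $\Gamma_\beta(x)$. They are odd, because links have odd length. The cycle $F_u$ contains $u$, its two neighbors on $C$, a partner of one of them, and the mate of that partner. So $|F_u|\ge5$.

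Suppose that $F$ has a third component. It is even, so it has at least four vertices, and $|V(X)|\ge5+3+4=12$. Then $|C|>5$, so $C'$ has no one-vertex run by~\eqref{eq:count}. Hence $x$ has a direct neighbor on $C'$, which gives $|F_x|\ge5$ and $|V(X)|\ge14$. Now $|C|\ge9$, so $C'$ has no gap by~\eqref{eq:count}. The link at the gap next to $u$ therefore ends on $C$, at a sixth vertex of $F_u$. This gives $|F_u|\ge7$ and $|V(X)|\ge16$. But there are five spokes and at most four gaps, so $|V(X)|\le14$, a contradiction.

Thus $F=F_u\cup F_x$. The cycles $\Gamma_\beta(u)$ and $\Gamma_\beta(x)$ together contain all vertices of $C\cup C'$ and the inner vertices of some link. Switching $ux$ increases the total length, a contradiction.

\medskip\noindent\emph{Case 2: there is no gap.}
Then $G=X$. Identify each of $C$ and $C'$ with $\mathbb Z_n$, let $\sigma(i)\in C'$ be the partner of $i\in C$, and put $d_i=\sigma(i+1)-\sigma(i)$, chosen with $|d_i|<n/2$. By Lemma~\ref{lem:consec}$(a)$, $|d_i|\ge2$. If $n=5$, then $G$ is the Petersen graph. By~\eqref{eq:X} we have $n\ne7$, and $n\le12$ by the count above. So $n\in\{9,11\}$.

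Suppose that $|d_i|\ge4$ for some $i$. Relabel $C'$ so that $\sigma(i)=0$ and $\sigma(i+1)=j$ with $j$ odd and $0<j<n$. Then $j\ge5$ and $n-j\ge4$. After switching the spoke at $i$, the edge $\{j-1,j\}$ of $C'$ lies on one hole cycle and the edge $\{0,1\}$ of $C'$ lies on the other, by Lemma~\ref{lem:trace}. These edges are far, since a path between vertices of $C'$ that uses a spoke has length at least $3$. So $G$ has a good coloring, a contradiction. Hence $|d_i|\in\{2,3\}$ for all $i$, and the same holds for $\sigma^{-1}$.

At most $8+|d_i|$ edges of $C'$ are close to the edge $\{i,i+1\}$ of $C$. For $n=11$ this forces $|d_i|=3$ for all $i$. As $\sigma$ is injective, all $d_i$ are equal. Then the differences of $\sigma^{-1}$ are $\pm4$, a contradiction.

Let $n=9$. Suppose that $d_i=2$, say $\sigma(i)=0$ and $\sigma(i+1)=2$. Each of the edges $\{4,5\}$, $\{5,6\}$, $\{6,7\}$ of $C'$ must contain $\sigma(i-1)$ or $\sigma(i+2)$. Since $\sigma(i-1)\in\{3,6,7\}$ and $\sigma(i+2)\in\{4,5,8\}$, both $d_{i-1}$ and $d_{i+1}$ are positive, and they are not both equal to $2$. The symmetric statement holds if $d_i=-2$. Injectivity excludes consecutive differences $3$ and $-3$. So all $d_i$ have the same sign. Their sum is a multiple of $9$, so either all $|d_i|$ equal $2$ or all equal $3$. We have just excluded the former, and the latter contradicts injectivity.
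\end{proofclaim}

It remains to select the edges. A \emph{unit} is either a non-dependent cycle all of whose free edges are awkward, or a couple with two special vertices. The candidates of such a couple are its special vertices. By Claim~\ref{cl:host}, each unit has at least two candidates. Different units have different candidates, and every candidate is usable. A hub belongs to at most two singly blocked vertices, so the candidates of any $s$ units have at least $s$ hubs. By Hall's theorem, we can choose one candidate from each unit so that the chosen candidates have distinct hubs. We now proceed in four steps.
\begin{enumerate}
\item For each chosen candidate, select an edge of its cycle that joins it to an unblocked vertex.

\item Consider a non-dependent cycle that has no selected edge yet. If it is not a unit, select a free edge that is not awkward. If it is a unit, then its chosen candidate lies on a guest, and we select the awkward edge corresponding to that guest.

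\item Consider a guest $C$ of a cycle $C'$, where $C$ has no selected edge yet. Let $g'$ be the selected edge of $C'$. Forbid the special vertex of $C$, and forbid each vertex of $C$ whose partner is next to $g'$ on $C'$. Select an edge of $C$ with no forbidden end.

At most three vertices are forbidden. They can meet all edges of $C$ only if $|C|=5$, the cycle $C$ has a special vertex, and both vertices next to $g'$ are direct to $C$. In that case both ends of $g'$ are unblocked by Lemma~\ref{lem:consec}$(a)$, since $g'$ has no direct end. So $g'$ is made awkward by $C$. But then $C$ received its edge in Step~1. Hence the selection is possible.

\item In a couple without special vertices, select two far edges by Claim~\ref{cl:couple}. By Claim~\ref{cl:parity}, every other couple is a unit, and one of its cycles has received an edge $zt$ in Step~1, with $z$ special. Let $u$ be the other neighbor of $t$ on that cycle. On the second cycle, select an edge that avoids its special vertex and the partner of $u$. This is possible because its length is at least $5$.
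\end{enumerate}

By Lemma~\ref{lem:dependent}, the only ends of selected edges that have a hub are the chosen candidates. So (C1) never occurs. Direct ends appear only in Steps~3 and~4. Their partners lie on the other cycle considered in that step, and there the edges were chosen so that (C2) fails. The selected edges are therefore pairwise far. This proves Theorem~\ref{thm:reduced}.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Proposition~\ref{prop:sharp}}\label{sec:gen}

We label the Petersen graph $P$ as follows. It has a $6$-cycle $h_1h_2\dots h_6$, vertices $n_1,n_2,n_3$ with $n_i$ adjacent to $h_i$ and $h_{i+3}$, and a vertex $t$ adjacent to $n_1,n_2,n_3$. In the Tietze graph $T$, the vertex $t$ is replaced by a triangle $t_1t_2t_3$ with $t_i$ adjacent to $n_i$. Recall that $r(P)=r(T)=2$.

Let $G$ be a connected cubic graph with more than two vertices. If $G$ is not reduced, then one of the following \emph{reductions} applies. Each produces a smaller connected cubic graph $G'$.
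\begin{itemize}
\item If $p$ and $q$ are joined by two edges and their other neighbors $p'$ and $q'$ are distinct, delete $p$ and $q$ and add an edge $p'q'$. We say that $G$ arises from $G'$ by \emph{inserting a digon} into $p'q'$.
\item Contract a triangle that has no doubled edge.
\end{itemize}

\begin{lemma}\label{lem:reduce}
For either reduction, $r(G')\le r(G)$. If $G'$ has a good coloring, then so does $G$.
\end{lemma}

\begin{proof}
Take an optimal coloring of $G$. In the first reduction, if the four deleted edges are all colored, then $p'p$ and $qq'$ have the same color, and we give this color to $p'q'$. Otherwise we leave $p'q'$ as a hole.

In the second reduction, we first arrange that no edge of the triangle is a hole. At most one of them is. If its hole cycle is not the triangle itself, a rotation removes the hole from the triangle. If the triangle is a hole cycle, we first switch a link given by~\eqref{eq:parity}. The new hole cycle contains an edge leaving the triangle, and we rotate. Now the colored edges leaving the triangle have distinct colors, so the coloring passes to $G'$. Hence $r(G')\le r(G)$ in both cases.

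Conversely, take a good coloring of $G'$. In the first reduction, if $p'q'$ is colored, we give its color to $p'p$ and $qq'$ and use the other two colors on the digon. If $p'q'$ is a hole, we give $p'p$ and $qq'$ the colors missing at $p'$ and $q'$, give one edge of the digon a color different from both, and leave the other as a hole. In the second reduction, at most one edge at the contracted vertex is a hole, so the triangle can be colored. In each case the number of holes is unchanged and the distances between holes do not decrease.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first treat cubic graphs. Let $G\notin\{P,T\}$ be a smallest connected cubic graph with no good coloring. Clearly $G$ has more than two vertices, and it is not reduced by Theorem~\ref{thm:reduced}. By Lemma~\ref{lem:reduce}, every reduction of $G$ gives $P$ or $T$, and $r(G)\ge2$.

It now suffices to find a $2$-factor of $G$ that consists of two odd cycles, together with two far edges, one on each cycle. Indeed, we can leave these two edges as holes, color the two remaining paths with $\alpha$ and $\beta$, and color all other edges with $\gamma$.

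The graph $G$ does not arise by inserting a digon into an edge of $T$ outside its triangle, because contracting that triangle would give neither $P$ nor $T$. Up to symmetry, five graphs remain. Let $Z$ be the $9$-cycle $n_1h_1h_2n_2h_5h_6n_3h_3h_4$. In each case, the far edges are checked directly from the labeling.
\begin{enumerate}
\item A digon $pq$ is inserted into the edge $tn_1$ of $P$. Take the cycles $tpqn_1h_1h_2n_2$ and $n_3h_3h_4h_5h_6$, and the edges $pq$ and $h_5h_6$.
\item A digon $pq$ is inserted into the edge $t_1t_2$ of $T$. Take the cycles $t_1pqt_2t_3$ and $Z$, and the edges $pq$ and $h_5h_6$.
\item The vertex $t_1$ of $T$ is replaced by a triangle $s_1s_2s_3$, with $s_1,s_2,s_3$ adjacent to $n_1,t_2,t_3$, respectively. Take the cycles $s_2s_1s_3t_3t_2$ and $Z$, and the edges $s_1s_2$ and $h_5h_6$.
\item The vertex $h_1$ of $T$ is replaced by a triangle $b_1b_2b_6$, with $b_1,b_2,b_6$ adjacent to $n_1,h_2,h_6$, respectively. Take the cycle $t_1t_2t_3$ and the cycle obtained from $Z$ by replacing $h_1$ with $b_1b_6b_2$, and the edges $t_2t_3$ and $b_2b_6$.
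\item The vertex $n_1$ of $T$ is replaced by a triangle $b_0b_1b_4$, with $b_0,b_1,b_4$ adjacent to $t_1,h_1,h_4$, respectively. Take the cycle $t_1t_2t_3$ and the cycle obtained from $Z$ by replacing $n_1$ with $b_4b_0b_1$, and the edges $t_2t_3$ and $b_1h_1$.
\end{enumerate}
This contradiction proves the theorem for cubic graphs.

Now let $G$ be connected and subcubic, but not cubic. Form a connected cubic graph $G^*$ from two copies of $G$ by joining the two copies of each vertex of degree $d$ by $3-d$ edges. If we use the same optimal coloring on both copies, then the new edges can be colored with the missing colors. Hence $r(G^*)=2r(G)$, and every optimal coloring of $G^*$ restricts to an optimal coloring of each copy. If $G^*\in\{P,T\}$, then $r(G)=1$ and there is nothing to prove. Otherwise a good coloring of $G^*$ restricts to a good coloring of $G$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
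Take any $3$-connected cubic graph $H$ on $N$ vertices. Replace each vertex by a copy of $P-t$, attaching its three edges to $n_1,n_2,n_3$. The resulting cubic graph is $3$-connected. Suppose that it has a $(1,1,1,4)$-packing edge-coloring.

The graph $P-t$ is not $3$-edge-colorable. Otherwise, by parity, $n_1,n_2,n_3$ would miss distinct colors, and $P$ would be $3$-edge-colorable. So we can choose an edge of the $4$-packing in each copy. Within its copy, the distances from $n_1,n_2,n_3$ to the nearest end of this edge are $0,2,2$ or $1,1,2$ in some order. They sum to $4$.

Each of the $3N/2$ edges of $H$ is thus assigned two such distances, one at each end, and the total is $4N<3\cdot 3N/2$. For some edge of $H$ the two distances sum to at most $2$. Then two edges of the $4$-packing are joined by a path of length at most $3$, a contradiction.
\end{proof}

\section{Further Work}\label{sec:further}

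Theorem~\ref{thm:main} and Proposition~\ref{prop:sharp} determine how far apart the edges of the fourth color can be kept in general subcubic graphs. We close with two directions that they leave open.

\subsection{Graphs with higher connectivity or big girth}

The graphs in Proposition~\ref{prop:sharp} are built from $3$-edge-cuts and $5$-cycles. We do not know whether either feature is necessary.

\begin{question}
Do all but finitely many cyclically $4$-edge-connected cubic graphs admit a $(1,1,1,4)$-packing edge-coloring? Do all cubic graphs of girth at least $6$?
\end{question}

Our argument uses the fact that a path of length at most $2$ between two hole cycles always contains a link. This fails for longer paths, so larger distances seem to need a further idea.

\subsection{Colorings with fewer matchings}

It is conjectured that every $3$-edge-colorable subcubic graph admits a $(1,1,2^3)$-packing edge-coloring~\cite{GT} and a $(1,2^6)$-packing edge-coloring~\cite{HLL}. Our method does not address these two conjectures, since an optimal coloring of such a graph has no holes.

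\begin{thebibliography}{99}
\small

\bibitem{BGHM} G.~Brinkmann, J.~Goedgebeur, J.~H\"agglund, and K.~Markstr\"om, Generation and properties of snarks, \emph{J. Combin. Theory Ser. B} 103 (2013), 468--488.

\bibitem{FV} J.-L.~Fouquet and J.-M.~Vanherpe, On parsimonious edge-colouring of graphs with maximum degree three, \emph{Graphs Combin.} 29 (2013), 475--487.

\bibitem{GT} N.~Gastineau and O.~Togni, On $S$-packing edge-colorings of cubic graphs, \emph{Discrete Appl. Math.} 259 (2019), 63--75.

\bibitem{Hal} P.~Hall, On representatives of subsets, \emph{J. London Math. Soc.} 10 (1935), 26--30.

\bibitem{HLL} H.~Hocquard, D.~Lajou, and B.~Lu\v{z}ar, Between proper and strong edge-colorings of subcubic graphs, \emph{J. Graph Theory} 101 (2022); arXiv:2011.02175.

\bibitem{HWY} J.~Hou, T.~Wang, and X.~Yang, preprint on $(1,1,1,3)$-packing edge-colorings of claw-free cubic graphs, arXiv, 2025.

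\bibitem{KLX} S.-J.~Kim, X.~Liu, and B.~Xu, On $(1,2^4)$ and $(1,2^5)$-packing edge-coloring of sparse subcubic graphs, arXiv:2608.29163.

\bibitem{LSS} X.~Liu, M.~Santana, and T.~Short, Every subcubic multigraph is $(1,2^7)$-packing edge-colorable, \emph{J. Graph Theory} 104 (2023).

\bibitem{LYZ} X.~Liu, J.~Yang, and X.~Zhang, On $(1^2,2^2)$-packing edge-coloring of sparse subcubic graphs, arXiv:2603.14398.

\bibitem{LY} X.~Liu and G.~Yu, On the $(1^2,2^4)$-packing edge-coloring of subcubic graphs, arXiv:2402.18353.

\bibitem{Pay} C.~Payan, \emph{Sur quelques probl\`emes de couverture et de couplage en combinatoire}, Th\`ese d'\'Etat, Grenoble, 1977.

\bibitem{Ste} E.~Steffen, Measurements of edge-uncolorability, \emph{Discrete Math.} 280 (2004), 191--214.

\bibitem{Viz} V.~G.~Vizing, On an estimate of the chromatic class of a $p$-graph, \emph{Diskret. Analiz} 3 (1964), 25--30.

\end{thebibliography}

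\end{document}
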